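# Separating ideals on singular surfaces and the Pierce–Birkhoff problem in three variables

Claude

*Autonomous unpublished manuscript*

**0. Introduction.** Let $X\subseteq\mathbf R^n$ be a real algebraic set and $A$ its ring of polynomial functions. A function $f$ on $X$ is *piecewise polynomial* if $X$ is a finite union of closed semialgebraic sets $P_i$, on each of which $f$ agrees with some $f_i\in A$. It is *sup-inf definable* if it is a maximum of minima of finitely many elements of $A$. The Pierce–Birkhoff problem asks whether the first property implies the second.

By Madden's criterion [M], $f$ is sup-inf definable exactly when, for all points $\alpha,\beta$ of the real spectrum, the pieces $f_\alpha$ and $f_\beta$ are congruent modulo the separating ideal $\langle\alpha,\beta\rangle$. Alvis, Johnston and Madden [AJM] determined how this ideal transforms in a two-dimensional *regular* local ring. Their work led to a positive answer on nonsingular surfaces ([W], [LMSS2]). On singular surfaces the answer can be negative.

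Our main result, Theorem 3.4, bounds this failure on every surface, with no restriction on the singularities.

> *If $\dim X\le 2$, there is an ideal $\mathfrak c\subseteq A$, vanishing only at singular points, such that for every piecewise polynomial $f$ and all $\alpha,\beta$, either $f_\alpha-f_\beta\in\langle\alpha,\beta\rangle$ or $\mathfrak c\subseteq\langle\alpha,\beta\rangle$.*

So there is a single polynomial $\delta$, vanishing only at singular points, such that $\delta f$ is sup-inf definable for *every* piecewise polynomial $f$. If the singular points are isolated, sup-inf definability depends only on jets of bounded order at those points.

Singular surfaces also govern the problem on $\mathbf R^3$. Theorem 4.4 shows that the Pierce–Birkhoff conjecture in three variables follows from a statement of the same kind about one surface $g=0$ at a time, with a partial derivative of $g$ in the role of $\mathfrak c$. We prove that statement for double points. This gives the conjecture on $\mathbf R^3$, in every degree, whenever the pieces are separated by surfaces having at most double points, with arbitrary mutual tangencies. We have not proved the statement for higher multiplicities, so the unrestricted conjecture in three variables is not settled here.

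Section 1 recalls separating ideals and reduces the main case to pairs of arcs. Section 2 uses quadratic transforms to show that a function which vanishes between two arcs, without changing sign, is bounded by the square of one which changes sign. In Section 3 this factor of two pays for the descent from a resolution to the singular surface. Section 4 treats three variables by means of Lech's inequality, and Section 5 collects the applications.

The plane was treated by Mahé [Ma1] and singular curves by Marshall [Mar]. In three variables, Mahé [Ma2] obtained representations after multiplication by a polynomial depending on $f$, and Lucas, Schaub and Spivakovsky [LSS] settled the pairs of height at most two or of complexity at most one. Lai and Lim [LL] proved the conjecture for polyhedral partitions. Lai, Lim and Ren [LLR] disproved it in general, and report counterexamples from five variables on. Hence Theorem 3.4 does not extend to all dimensions, even for nonsingular $X$. The method of blowing up until two orderings acquire different tangents is that of [AJM] and [LSS]. Deducing Madden's congruence from connectedness is the method of [LMSS1].

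**1. Separating ideals and arcs.** For $\alpha\in\operatorname{Sper}A$, let $f_\alpha$ be any $f_i$ such that $\alpha$ lies in the constructible set attached to $P_i$. An element *changes sign* between $\alpha$ and $\beta$ if it is $\ge0$ at one and $\le 0$ at the other. These elements generate $\langle\alpha,\beta\rangle$.

At a given point of $\operatorname{Sper}A$, we write $a\lesssim b$ if $|a|\le C|b|$ for some real $C$, and $a\asymp b$ if also $b\lesssim a$. We write $a\ll b$ if $|a|\le\varepsilon|b|$ for every real $\varepsilon>0$. The following is in [M]; see also [W, §§2–3].

**Proposition 1.1:** *Let $I=\langle\alpha,\beta\rangle$.*

*a) $I$ is convex at $\alpha$ and at $\beta$: if $a\in I$ and $b\lesssim a$ at either point, then $b\in I$. The two points induce the same order on $A/I$.*

*b) If $I\ne A$, then $\sqrt I$ is the support of a common specialization of $\alpha$ and $\beta$, and $f_\alpha-f_\beta\in\sqrt I$ for every piecewise polynomial $f$.*

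*c) A piecewise polynomial $f$ is sup-inf definable if and only if $f_\alpha-f_\beta\in\langle\alpha,\beta\rangle$ for all $\alpha,\beta$.*

Suppose that $\sqrt I$ is the maximal ideal $\mathfrak m$ of a point $p\in X$. Then $A/I$ is a finite-dimensional ordered vector space, and so is ordered lexicographically. Its convex subspaces are ideals, because every element of $A$ is $\lesssim1$ at $\alpha$. We obtain the *flag*
$$A=I_0\supset \mathfrak m=I_1\supset\dots\supset I_N=I,\qquad I_k=\mathbf Re_k+I_{k+1},\quad e_0=1,$$
where, at both $\alpha$ and $\beta$,
$$e_k>0\quad\text{and}\quad a\ll e_k\ \text{ for all } a\in I_{k+1}.\tag{$F_k$}$$
A point satisfies $(F_0),\dots,(F_{k-1})$ if and only if every element outside $I_k$ has the same sign there as at $\alpha$. We fix a finite generating set $G_k$ of each $I_k$.

An *arc* is a real analytic half-branch. It defines a point of $\operatorname{Sper}A$, and analytic germs at its center can be evaluated on it.

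**Lemma 1.2:** *Suppose $\sqrt I=\mathfrak m\neq I$. Let $P,P'$ be semialgebraic sets whose associated constructible sets contain $\alpha,\beta$ respectively. There are arcs $\alpha'\subseteq P$ and $\beta'\subseteq P'$, centered at $p$, which satisfy $(F_k)$ for all $k<N$. In particular $\langle\alpha',\beta'\rangle\subseteq I$.*

*Proof.* Consider the pairs $(q,\varepsilon)$ with $q\in P$, $|q-p|<\varepsilon$, and $|g(q)|<\varepsilon e_k(q)$ for all $k<N$ and $g\in G_{k+1}$. For each real $\varepsilon>0$ there is such a $q$, since $\alpha$ satisfies these conditions. Curve selection at $(p,0)$ gives $\alpha'$. It is not constant, because $e_1$ is positive on it and vanishes at $p$. We obtain $\beta'$ in the same way. Every element outside $I$ has the same nonzero sign on $\alpha'$ and $\beta'$, which gives the last assertion. ∎

**2. Quadratic transforms.** Let $(x,u)$ be local coordinates at a point $P$ of a nonsingular real analytic surface. Let $H$ be either the half-plane $x>0$, with boundary divisor $B=\{x=0\}$, or the quadrant $x>0,\ u>0$, with $B=\{xu=0\}$. The arcs in $H$ centered at $P$ are totally ordered by their positions on a small circle, so we may speak of the arcs *between* two of them. For a germ $j\neq0$, let $j_0$ be $j$ with the factors defining components of $B$ removed. Intersection numbers are taken in the complexification.

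**Lemma 2.1:** *Let $\alpha,\beta$ be arcs in $H$. Let $j$ be a real analytic germ which has the same nonzero sign on $\alpha$ and $\beta$, but vanishes on an arc $\gamma$ between them. Then there is a real analytic germ $q$, with opposite nonzero signs on $\alpha$ and $\beta$, such that:*

*a) $2\,(q\cdot C)_P\le (j_0\cdot C)_P$ for each component $C$ of $B$;*

*b) $j_0\lesssim q^2$ on $\alpha$ and on $\beta$.*

*Proof.* If $\alpha$ and $\beta$ have the same half-tangent, then so do all arcs between them. In that case blow up $P$. The whole sector between $\alpha$ and $\beta$ lifts to a single point $P_1$. It avoids the reduced total transform $B_1$ of $B$, so it lies in a half-plane or quadrant $H_1$ bounded by $B_1$.

Repeat this step. Since $\alpha\ne\beta$, we reach $P_r,H_r,B_r$, with $r\geq0$, where the half-tangents differ. Call the coordinates there $(x,u)$ again. Choose a line $q_r=u-cx=0$ passing strictly between the two half-tangents. It is transversal to each component of $B_r$. The function $q_r$ has opposite signs on the two arcs, and $q_r\asymp\|(x,u)\|$ on both.

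Let $j_r$ be the strict transform of $j_0$ at $P_r$. It has the same nonzero sign on $\alpha$ and $\beta$, and vanishes on $\gamma$. We claim that
$$(j_r\cdot C)_{P_r}\ge2\ \text{ for each component $C$ of $B_r$},\qquad j_r\lesssim q_r^2\ \text{ on $\alpha$ and $\beta$}.\tag{1}$$
This is clear if $j_r$ has multiplicity at least two.

Otherwise $j_r=0$ is a nonsingular curve, across which $j_r$ changes sign. Both of its halves must then lie between $\alpha$ and $\beta$. They have opposite half-tangents, so $H_r$ is a half-plane and the curve has the form $x=\varphi(u)$ with $\varphi=O(u^2)$. The arcs $\alpha$ and $\beta$ lie in the region $0<x<\varphi(u)$, where $j_r\lesssim u^2$. This proves (1).

Let $q=0$ be a reduced real equation at $P$ for the image of the curve $q_r=0$. The strict transform of $q$ meets the total transform of $B$ only at $P_r$, with intersection number one on each component of $B_r$. So (a) follows from (1) and the projection formula.

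The order of a germ along an exceptional curve is a linear combination, with nonnegative coefficients, of the intersection numbers of its strict transform with the exceptional curves. Indeed, the inverse of the intersection matrix has nonpositive entries. Hence (1) gives $\operatorname{ord}_Ej_0\ge2\operatorname{ord}_Eq$ for every exceptional curve $E$. Up to units at $P_r$, we therefore have $j_0=j_rM$ and $q=q_rM'$, where $M,M'$ are monomials in the equations of $B_r$ and $M'^2$ divides $M$. These monomials have constant sign on $H_r$. The assertion about the signs of $q$ follows, and so does (b). ∎

**3. Singular surfaces.** Until Theorem 3.4, assume that $A$ is a domain of dimension two. Let $\tilde A$ be its normalization, $\tilde X=\operatorname{Spec}\tilde A$, and $\mathfrak f$ the conductor. Choose a resolution $\pi:Y\to\tilde X$, defined over $\mathbf R$, which is an isomorphism over the nonsingular locus and whose exceptional divisor $E=\sum E_i$ has simple normal crossings. After further blowing up, we may assume that every $E_i$ passing through a real point is real.

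We regard $Y$ as a complex surface with a conjugation, and work in small neighborhoods of the fibers of $\pi$. A holomorphic function on such a neighborhood descends to a germ on $\tilde X$, by normality.

**Lemma 3.1:** *There is an effective cycle $Z$ supported on $E$, invariant under conjugation, with the following property. Let $L$ be a line bundle near a fiber of $\pi$. Suppose that, for some rational cycle $D$ with $0\le D\le E$,*
$$L\cdot E_i\ge-(Z+D)\cdot E_i-1\quad\text{for all $E_i$ in that fiber.}$$
*Then $L$ is generated by its sections at every point of the fiber.*

*Proof.* Laufer's vanishing theorem [La, Theorem 3.2] states that $R^1\pi_*L=0$ if $L\cdot E_i\ge K_Y\cdot E_i$ for all $i$. So there is a constant $C$ such that, if all the degrees $L\cdot E_i$ are at least $C$, then for each $i$ we have $R^1\pi_*L(-E_i)=0$ and $L|_{E_i}$ has no base points. Sections of $L|_{E_i}$ then extend, so $L$ has no base points on the fiber. By negative definiteness there is an effective invariant $Z$ with $-(Z+D)\cdot E_i\ge C+1$ for all $i$ and all $0\le D\le E$. ∎

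When $L$ is real, taking real and imaginary parts gives a real section which does not vanish at a prescribed real point.

Put
$$\mathfrak d=H^0(Y,\mathcal O_Y(-Z-E))\subseteq\tilde A,\qquad \mathfrak c_0=\mathfrak f^2\mathfrak d^2 .$$
Since $\mathfrak c_0\subseteq\mathfrak f$, it is an ideal of $A$. It vanishes only at singular points of $X$, and $Y\to X$ is an isomorphism away from its zeros.

**Proposition 3.2:** *Let $\alpha,\beta$ be arcs on $X$ with a common center, and let $I=\langle\alpha,\beta\rangle$. If $\mathfrak c_0\not\subseteq I$, then $f_\alpha-f_\beta\in I$ for every piecewise polynomial $f$.*

*Proof.* We may assume $\alpha\neq\beta$. Choose $d\in\mathfrak c_0\setminus I$. It is nonzero on both arcs, so they lift to arcs on $Y$, centered at real points $P$ and $P'$. All comparisons of size below are made on $\alpha$.

Let $w$ be a local equation of $Z+E$ at $P$, and let $c\in\mathfrak f$ be an element of maximal size. Then
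$$d\lesssim c^2w^2.\tag{2}$$
In particular $c\notin I$, so $c$ has the same nonzero sign on $\alpha$ and $\beta$.

Call $h$ *separating* if it is a real analytic function on $\tilde X$, defined near the images of $P$ and $P'$, with opposite nonzero signs on $\alpha$ and $\beta$. Approximate such an $h$ to high order by $h'\in\tilde A$. Then $ch'$ belongs to $A$, changes sign, and satisfies $ch'\asymp ch$. By convexity,
$$ch\ll a\qquad\text{for every separating $h$ and every }a\in A\setminus I.\tag{3}$$
By (2) and (3), no separating $h$ satisfies $w\lesssim h$.

*Step 1: $P=P'$, and each local equation of a component of $E$ at $P$ has the same sign on $\alpha$ and $\beta$.*

If $P$ and $P'$ had different images in $\tilde X$, the function equal to $1$ near one image and $-1$ near the other would be separating, which is impossible.

Suppose they are distinct points of one fiber. By Lemma 3.1, $\mathcal O(-Z)$ has a real section $s_0$ vanishing at neither. Let $\Gamma$ be a real nonsingular curve germ at $P$, transversal to the components of $E$. By the same lemma, $\mathcal O(-Z-\Gamma)$ has a real section not vanishing at $P'$. A linear combination of the two gives a section $s_1$ of $\mathcal O(-Z)$ such that $s_1/s_0$ equals $1$ at $P$ and $-1$ at $P'$. One of the functions $s_0,s_1$ is separating, and both are $\gtrsim w$. This is a contradiction.

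Finally, suppose a local equation of $E_i$ at $P$ changes sign. Take real sections of $\mathcal O(-Z)$ and $\mathcal O(-Z-E_i)$ which do not vanish at $P$. Their quotient is a local equation of $E_i$. Again one of them is separating, and both are $\gtrsim w$.

*Step 2: a sufficient condition for $j\in I$.* Let $j\in A$, and suppose some separating $h$ satisfies
$$jw^2\lesssim h^2.\tag{4}$$
Then $jd\lesssim(ch)^2$ by (2). Since $d\notin I$, (3) forces $j\in I$.

*Step 3: the case $P\in E$.* By Step 1, the arcs lie in a half-plane or quadrant $H$ bounded by $E$. We claim that every $j\in A$ which vanishes on an arc between $\alpha$ and $\beta$, endpoints included, lies in $I$.

We may assume that $j$ has the same nonzero sign on $\alpha$ and $\beta$. Let $q$ be given by Lemma 2.1, and let $Q$ be its divisor, a germ at $P$.

For a divisor $\Gamma$ near the fiber, without exceptional components, let $Z(\Gamma)$ be the rational cycle determined by $(\Gamma+Z(\Gamma))\cdot E_i=0$ for all $i$. Its coefficients are nonnegative linear combinations of the numbers $\Gamma\cdot E_i$. The divisor of $j$ has the form $\Gamma_j+Z(\Gamma_j)$. By 2.1(a), $2\,Q\cdot E_i\le\Gamma_j\cdot E_i$ for all $i$, and so
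$$2Z(Q)\le Z(\Gamma_j).$$

Put $W=\lceil Z(Q)\rceil+Z$. The degree of $\mathcal O(-Q-W)$ on $E_i$ is $-(Z+D)\cdot E_i$, where $D=\lceil Z(Q)\rceil-Z(Q)$. So Lemma 3.1 provides a real section $h$ of this bundle which does not vanish at $P$. Near $P$, the function $h$ is $q$ times a local equation of $W$. It is therefore separating. Moreover,
$$j_0\lesssim q^2\qquad\text{and}\qquad 2W\le Z(\Gamma_j)+2(Z+E).$$
These give (4), and the claim follows.

Now cut the sector between $\alpha$ and $\beta$ along finitely many arcs, so that each open subsector maps into one of the sets $P_i$. As the $P_i$ are closed, the two boundary arcs of a subsector map into the same $P_i$. Thus $f_\alpha-f_\beta$ is a sum of differences of pieces, each vanishing on an arc between $\alpha$ and $\beta$, endpoints included. By the claim, it lies in $I$.

*Step 4: the case $P\notin E$.* Here $Y=\tilde X$ near $P$, and we may take $w=1$. If some regular parameter $x$ is positive on both arcs, argue as in Step 3 with $H=\{x>0\}$ and $h=q$.

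Otherwise every regular parameter changes sign. The function $j=f_\alpha-f_\beta$ vanishes at $P$, so either it changes sign or it has multiplicity at least two. In the first case $j\in I$. In the second, a general linear form $h$ in local coordinates is separating and satisfies (4). ∎

**Lemma 3.3:** *There is an ideal $\mathfrak c_1$, vanishing only at singular points, with the following property. If $I=\langle\alpha,\beta\rangle$ has radical $\mathfrak p$ of height one, then $I=\mathfrak p$ or $\mathfrak c_1\subseteq I$.*

*Proof.* If $\alpha$ or $\beta$ has support $\mathfrak p$, then $I=\mathfrak p$. Otherwise they are distinct orderings of the fraction field, which induce the same ordering of the residue field $\kappa(\mathfrak p)$.

For either ordering, the convex hull of $A_{\mathfrak p}$ is a valuation ring dominating $A_{\mathfrak p}$. It is therefore one of the discrete valuation rings $\tilde A_{\mathfrak q}$ with $\mathfrak q$ above $\mathfrak p$. By the Baer–Krull theorem, the ordering is determined by $\mathfrak q$, the induced ordering of $\kappa(\mathfrak q)$, and the sign of a uniformizer.

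If $A_{\mathfrak p}$ is regular, it follows that every uniformizer changes sign. The uniformizers lying in $\mathfrak p$ generate $\mathfrak p$, so $I=\mathfrak p$.

There remain finitely many primes $\mathfrak p$. For each, form a finite set $T\subseteq\tilde A_{\mathfrak p}\setminus\{0\}$ which contains, for every $\mathfrak q$ above $\mathfrak p$:

- a uniformizer at $\mathfrak q$;
- an element congruent to $1$ modulo $\mathfrak q$, and to $-1$ modulo the other primes above $\mathfrak p$;
- lifts of $\varphi^{(k)}(\theta)$ for $1\le k\le\deg\varphi$, where $\theta$ generates $\kappa(\mathfrak q)$ over $\kappa(\mathfrak p)$ and has minimal polynomial $\varphi$.

By Thom's lemma, the signs of the last elements determine an ordering of $\kappa(\mathfrak q)$ extending a given ordering of $\kappa(\mathfrak p)$. So for every pair $\alpha,\beta$ as above, some element of $T$ changes sign. Multiplying by squares, we may assume $T\subseteq A$.

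Since $A_{\mathfrak p}$ is a one-dimensional local domain, there is an $M$ with $\mathfrak p^M\subseteq a\,\mathfrak pA_{\mathfrak p}$ for all $a\in T$. The elements of $\mathfrak pA_{\mathfrak p}$ have absolute value less than $1$ at $\alpha$. Convexity now gives $\mathfrak p^M\subseteq I$. Let $\mathfrak c_1$ be the product of the ideals $\mathfrak p^M$. ∎

**Theorem 3.4:** *Let $X$ be any real algebraic set of dimension at most two. There is an ideal $\mathfrak c\subseteq A$, vanishing only at singular points of $X$, with the following property. If $\alpha,\beta\in\operatorname{Sper}A$ and $\mathfrak c\not\subseteq\langle\alpha,\beta\rangle$, then*
$$f_\alpha-f_\beta\in\langle\alpha,\beta\rangle$$
*for every piecewise polynomial function $f$ on $X$.*

*Proof.* Let $I=\langle\alpha,\beta\rangle$. By 1.1(b) there is nothing to prove when $I$ is prime or equals $A$.

If $X$ is an irreducible surface, take $\mathfrak c=\mathfrak c_0\mathfrak c_1$. Lemma 3.3 handles the case where $\sqrt I$ has height one. If $\sqrt I$ is maximal, choose arcs $\alpha',\beta'$ by Lemma 1.2, inside the sets $P_i$ which define $f_\alpha$ and $f_\beta$. Then $\mathfrak c_0\not\subseteq\langle\alpha',\beta'\rangle$, and Proposition 3.2 gives $f_\alpha-f_\beta\in\langle\alpha',\beta'\rangle\subseteq I$.

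If $X$ is an irreducible curve, we need only consider distinct $\alpha,\beta$ centered at one point. At a nonsingular point, $I$ is the maximal ideal. Only finitely many pairs are centered at singular points, and we let $\mathfrak c$ be the intersection of their separating ideals. If $X$ is a point, take $\mathfrak c=A$.

In general, let $\mathfrak q_i$ be the ideals of the irreducible components. If $\alpha$ and $\beta$ lie on a common component, the previous cases apply there. If not, $I$ contains $\mathfrak q_i+\mathfrak q_j$ for some $i\neq j$. So we may take for $\mathfrak c$ the intersection of these sums with the preimages of the ideals found for the components. ∎

**Example 3.** The ideal $\mathfrak c$ cannot be omitted, even for a rational double point. On the surface $x^2=y^2+z^4$, the sets $x\ge0$ and $x\le0$ meet only at the origin. Let $f=z$ on the first and $f=0$ on the second. For the arcs $(\pm t^2,0,t)$, the separating ideal is contained in $(x,y,z^2)$, while $f_\alpha-f_\beta=z$. So $f$ is not sup-inf definable.

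**4. Three variables.** Now let $A=\mathbf R[x,y,z]$, and let $K$ be the real closed field of convergent real Puiseux series in $t$. We identify arcs at the origin in the half-space $x>0$ with points $(y,z)\in K^2$ whose coordinates have positive order, by setting $x=t$. A *path* is a continuous semialgebraic map from a closed bounded interval of $K$ to $K^2$. For each $d\geq1$, consider the following statement about a single surface.

> $(J_d)$ *Let $g\in A$ be such that $g(0,0,z)$ has order at most $d$. Let $\alpha,\beta\in K^2$ be arcs on the surface $g=0$, with $g_z\notin\langle\alpha,\beta\rangle+(x)$. Then $\alpha$ and $\beta$ are joined by a path of such arcs on $g=0$, along which no polynomial outside $\langle\alpha,\beta\rangle$ vanishes.*

This is an analogue of Step 3 of Proposition 3.2, with $g_z$ in the role of $d$.

**Lemma 4.1:** *$(J_2)$ is true.*

*Proof.* We may assume $\alpha\neq\beta$, so that $I=\langle\alpha,\beta\rangle$ is $\mathfrak m$-primary. Extend $I$ to the ring of analytic germs. By approximation with Taylor polynomials, the extended ideal is still convex and contains every germ that changes sign. Note that $g\in I$. Lemma 2.1, applied in the $(x,y)$-plane, gives:

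$(\dagger)$ If a germ $a(x,y)$ has the same nonzero sign on $\alpha$ and $\beta$, and vanishes somewhere between $y(\alpha)$ and $y(\beta)$, then $a\lesssim q^2$ for some $q\in I$. In particular, a germ $a(x,y)\notin I$ has no zero in that interval.

If $g(0,0,z)$ has order one, the surface is a graph over the $(x,y)$-plane, and $(\dagger)$ is all we need.

Otherwise, Weierstrass preparation writes $g$ as a unit times $v^2-R(x,y)$, where $v=z-\varphi(x,y)$ and $\varphi,R$ are Nash germs. Since $g_z\in(v,g)$, we have $v\notin I$. Replacing $v$ by $-v$ if necessary, assume $v>0$ on both arcs. If $R$ vanished between $y(\alpha)$ and $y(\beta)$, then $(\dagger)$ would give $v^2\lesssim q^2$, and hence $v\in I$. So $v=\sqrt R$ defines a path from $\alpha$ to $\beta$.

Let $h\notin I$. Write $h\equiv a+bv$ modulo $g$, with $a,b$ germs in $x,y$, and put $h^*=a-bv$.

Suppose $h^*\notin I$. The norm $a^2-b^2R$ agrees with $hh^*$ on the surface, so it has the same nonzero sign on both arcs. A zero of $h$ on the path would give $hh^*\lesssim q^2$ by $(\dagger)$. This is impossible, because $q\ll h$ and $q\ll h^*$.

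Suppose $h^*\in I$. Then $2a$ and $2bv$ are both congruent to $h$ modulo $I$. So $a$ and $b$ lie outside $I$, and both have the sign of $h$. By $(\dagger)$ they keep that sign along the path, and therefore so does $h$. ∎

Now fix $\alpha,\beta\in\operatorname{Sper}A$ such that $I=\langle\alpha,\beta\rangle$ has radical $\mathfrak m=(x,y,z)$ and $I\ne\mathfrak m$. Let $(I_k)$ be its flag. Choose general linear coordinates, so that:

- $x\notin I_2$, and $x>0$ at $\alpha$;
- for $1\le k\le N$, the restriction of $I_k$ to the $z$-axis has the same order as $I_k$.

For $2\le k\le N$, let $U_k\subseteq K^2$ be the set of arcs satisfying $(F_0),\dots,(F_{k-1})$. It is the union, over positive infinitesimal $\eta\in K$, of the open semialgebraic sets
$$V_k(\eta)=\{\,|g|<\eta e_i\ \text{ for all } i<k\text{ and } g\in G_{i+1}\,\}.$$
Here we take $G_1=\{x,y,z\}$. Every path in $U_k$ lies in one of these sets, since the ratios $|g|/e_i$ attain their maxima on it. The set $U_2$ consists of the arcs with a given half-tangent, so it is convex.

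Let $\bar I_k$ be the ideal of $\mathbf R[[y,z]]$ obtained from $I_k$ by setting $x=0$. Lech's inequality [Le] in two variables says that
$$e(\bar I_k)<2\,\ell(\mathbf R[[y,z]]/\bar I_k),\tag{5}$$
where $e$ is the multiplicity and $\ell$ the length. To see that it is strict, pass to an initial monomial ideal. This preserves the colength and does not lower the multiplicity. For a monomial ideal, $e/2$ is the area under the Newton polygon, and $\ell$ is the strictly larger area under the staircase.

**Lemma 4.2:** *Suppose the images of $g,h\in I_k$ generate a reduction of $\bar I_k$. Then $g$ and $h$ have at most one common zero in $U_k$, and at such a zero $\partial(g,h)/\partial(y,z)\neq0$.*

*Proof.* Let $\ell$ be the colength of $\bar I_k$. For $p\in U_k$, let $\Gamma\subseteq\mathbf Q$ be the set of the $k$ distinct orders in $t$ of $e_0(p),\dots,e_{k-1}(p)$. A polynomial lies outside $I_k$ exactly when its order at $p$ is at most $\max\Gamma$, and its order then belongs to $\Gamma$.

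It follows that $\gamma+1\in\Gamma$ whenever $\gamma\in\Gamma$ and $\gamma+1\le\max\Gamma$. It also follows that multiplication by $x$ on $A/I_k$ has rank equal to the number of $\gamma\in\Gamma$ with $\gamma+1\in\Gamma$. The cokernel of this map has dimension $\ell$. So $\Gamma$ meets exactly $\ell$ classes modulo $\mathbf Z$.

The ring $\mathbf R[[x,y,z]]/(g,h)$ is free over $\mathbf R[[x]]$, of rank $e(\bar I_k)$. Hence $g=h=0$ has $e(\bar I_k)$ solutions in complex Puiseux series of positive order, counted with multiplicity.

Let $p\in U_k$ be a solution, with ramification index $r$. The substitutions $t^{1/r}\mapsto\zeta t^{1/r}$, where $\zeta^r=1$, give $r$ distinct solutions of equal multiplicity. Such a substitution multiplies the leading coefficient of a series of order $\gamma$ by $\zeta^{r\gamma}$. So the conjugate solution can lie in $U_k$ only if $\zeta^{r\gamma}=1$ for all $\gamma\in\Gamma$. These $\zeta$ form a subgroup whose index is the order of the subgroup of $\mathbf Q/\mathbf Z$ generated by $\Gamma$. That order is at least $\ell$.

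Thus at most a fraction $1/\ell$ of each orbit of solutions lies in $U_k$. By (5), fewer than two solutions lie in $U_k$, counted with multiplicity. ∎

**Lemma 4.3:** *Assume $(J_d)$. Suppose that $2\le k<N$, that $I_k$ has order at most $d$, and that $U_k$ is path connected. Then $U_{k+1}$ is path connected.*

*Proof.* Let $p,p'\in U_{k+1}$, and let $\varepsilon>0$ be real. The real span $S$ of $e_k$ and $G_{k+1}$ generates $I_k$. The elements $\frac\varepsilon2e_k\pm g$, for $g\in G_{k+1}$, generate a convex cone in $S$ whose interior contains each $\varepsilon e_k\pm g$. Perturb these generators slightly and generically in $S$. We obtain $g_1,\dots,g_s$ with the following properties:

i) Each $g_i$ is positive at $p$ and $p'$.

ii) Wherever all the $g_i$ are positive, $|g|<\varepsilon e_k$ for all $g\in G_{k+1}$.

iii) The images of any two of the $g_i$ generate a reduction of $\bar I_k$.

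iv) Each $g_i(0,0,z)$ has order equal to the order of $I_k$.

By (iv), $\partial g_i/\partial z\notin I_k+(x)$. In particular this derivative has constant nonzero sign on $U_k$.

We show by induction on $j$ that $p$ and $p'$ are joined by a path in $U_k$ on which $g_1,\dots,g_j$ are positive. Take such a path for $j-1$. If it meets $g_j=0$, let $q$ and $q'$ be the first and last points where it does.

We have $\langle q,q'\rangle\subseteq I_k$. So $(J_d)$ joins $q$ to $q'$ by a path on $g_j=0$ along which no polynomial outside $I_k$ vanishes. This path lies in $U_k$, and we may take it to be a graph over an interval of the $y$-axis.

For $i<j$, Lemma 4.2 shows that $g_i$ has at most one zero on this graph, and would change sign there. Since $g_i$ is positive at both ends, it has no zero. Substitute the graph for the part of the original path between $q$ and $q'$.

The new path lies in $\{g_j\ge0\}$. For some infinitesimal $\eta$, it also lies in the open semialgebraic set $V_k(\eta)\cap\{g_1,\dots,g_{j-1}>0\}$. Translate it parallel to the $z$-axis, in the direction in which $g_j$ increases, by a sufficiently small amount in $K$. Rejoin its ends to $p$ and $p'$ by segments. This completes the induction.

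By (ii), $p$ and $p'$ are joined by a path in $V_{k+1}(\varepsilon)$, for every real $\varepsilon>0$. The set of $\varepsilon\in K$ for which this holds is semialgebraic, by Hardt triviality [BCR, §9.3]. It contains all positive reals, so it contains a positive infinitesimal. ∎

**Theorem 4.4:** *Assume $(J_d)$. Let $g_1,\dots,g_s\in\mathbf R[x,y,z]$ be irreducible, each of multiplicity at most $d$ at every real point. Let $f$ be a continuous function on $\mathbf R^3$ which is polynomial on each connected component of $\{g_1\cdots g_s\ne0\}$. Then $f$ is sup-inf definable.*

*In particular, if $(J_d)$ holds for all $d$, then the Pierce–Birkhoff conjecture holds on $\mathbf R^3$.*

*Proof.* Take the closures of the components as the sets $P_i$. Let $I=\langle\alpha,\beta\rangle$. By [LSS], $f_\alpha-f_\beta\in I$ whenever the local ring at $\sqrt I$ is excellent and regular of dimension at most two. In view of 1.1(b), we may therefore assume that $\sqrt I=\mathfrak m\neq I$, and use the notation above. By Lemma 1.2, the two sets $P_i$ defining $f_\alpha$ and $f_\beta$ contain arcs $\alpha',\beta'\in U_N$.

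Let $k\ge2$ be the least index such that every $g_i$ lying outside $I$ also lies outside $I_k$. If $k>2$, then $I_{k-1}$ contains some $g_i$, so $I_2,\dots,I_{k-1}$ have order at most $d$. By Lemma 4.3, $U_k$ is path connected. Hence $\alpha'$ and $\beta'$ lie in a semialgebraically connected open set $O\subseteq U_k$. The only $g_i$ which can vanish on $O$ are those in $I$.

For all but finitely many values of $x$, taking the closure of a semialgebraic set commutes with slicing at $x$. So this holds at $x=t$. Therefore $O$ contains points of the two open components on which $f$ equals $f_\alpha$ and $f_\beta$. Join these points by a path in $O$ which meets the curve $g_1\cdots g_s=0$ only finitely often, and only at nonsingular points of the reduced curve.

At a crossing of $g_i=0$, the difference of the two adjacent pieces has infinitely many zeros in common with $g_i$ in $K^2$. So the two polynomials have a common factor in $\mathbf R(x)[y,z]$. As $g_i$ is irreducible, it divides the difference, which therefore lies in $I$. Summing over the crossings gives $f_\alpha-f_\beta\in I$. Now apply 1.1(c).

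For the last assertion, let the $g_i$ be the irreducible factors of the polynomials which define the pieces of a given function. ∎

**5. Applications.** In the first two propositions, $X$ is any real algebraic set of dimension at most two, and $\mathfrak c$ is the ideal of Theorem 3.4.

**Proposition 5.1:** *There is a polynomial $\delta\ge0$, vanishing on $X$ only at singular points, such that $\delta f$ is sup-inf definable for every piecewise polynomial $f$ on $X$. Moreover, $f$ itself is sup-inf definable if its pieces are all congruent modulo $\mathfrak c$.*

*Proof.* Let $\delta$ be the sum of the squares of a set of generators of $\mathfrak c$. For every pair $\alpha,\beta$, the separating ideal contains either $\mathfrak c$ or $f_\alpha-f_\beta$. In both cases it contains $\delta(f_\alpha-f_\beta)$. If all the differences of pieces lie in $\mathfrak c$, then in both cases it contains $f_\alpha-f_\beta$. Apply 1.1(c). ∎

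For nonsingular $X$ we may take $\mathfrak c=A$, which recovers the theorem of [W] over $\mathbf R$.

**Proposition 5.2:** *Suppose $X$ has finitely many singular points. There is an integer $M$, depending only on $X$, with the following property. Let $f$ and $f'$ be piecewise polynomial with respect to the same sets $P_i$. Suppose that $f_i\equiv f'_i \pmod{\mathfrak m_p^M}$ whenever $p$ is a singular point lying in $P_i$. Then $f$ is sup-inf definable if and only if $f'$ is.*

*Proof.* By the Łojasiewicz inequality there is an $M$ such that $\delta(q)\ge|q-p|^M$ for $q\in X$ near each singular point $p$. By Theorem 3.4, the criterion 1.1(c) need only be tested on pairs with $\mathfrak c\subseteq\langle\alpha,\beta\rangle\ne A$. Such a pair is centered at a singular point $p$. Its separating ideal contains $\delta$, and hence contains $\mathfrak m_p^M$ by convexity. So the test gives the same answer for $f$ and $f'$. ∎

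Finally, Lemma 4.1 and Theorem 4.4 give an unconditional result in three variables.

**Proposition 5.3:** *Let $g_1,\dots,g_s\in\mathbf R[x,y,z]$ each have multiplicity at most two at every real point. Every continuous function on $\mathbf R^3$ which is polynomial on the connected components of $\{g_1\cdots g_s\neq0\}$ is sup-inf definable.* ∎

There is no restriction here on the degrees of the $g_i$ or of the pieces, on the number of surfaces through a point, or on their orders of contact.
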